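# Disordered phononic structures with band gaps of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that phononic structures built on stealthy hyperuniform point patterns can have band gaps that persist in the infinite medium, with edge ratios within a constant factor of the best possible for any structure, periodic or not. For two bonded isotropic solids with large stiffness contrast $M$ and fixed density ratio, the largest ratio of upper to lower gap frequency in two dimensions (2D) is of order $M^{1/2}$ for in-plane waves. It is of order $M^{1/4}$ for out-of-plane waves and for complete gaps. The in-plane exponent is twice that of the quarter-wave stack, and is reached by a void-free composite that behaves as a hinged linkage. Both orders are attained on every pattern with a hard core and bounded holes. We also obtain an absolute band gap in free slabs of finite thickness.

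## I. Introduction

Phononic crystals are composites in which a periodic variation of stiffness and density removes whole frequency intervals from the vibrational spectrum [1]. Many applications depend on the width of these phononic band gaps (PBGs), which has been maximized numerically for many pairs of materials [2,3].

Hyperuniformity [4] offers a route to gaps without periodicity, first explored in photonics [5]. Gkantzounis, Amoah and Florescu [6] placed lead cylinders in epoxy on a stealthy hyperuniform pattern of 500 points and computed gaps comparable to those of a square lattice: 60% for out-of-plane waves and 26% for in-plane waves. The two gaps do not overlap, and their slab has no absolute gap. Acoustic experiments followed [7,8]. Finite samples, however, cannot exclude rare configurations that fill a gap in the infinite medium. For photonic networks this question has been examined with large numerical ensembles [9,10].

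How wide a gap can be is a separate question. Rigorous high-contrast theories for inclusions of fixed shape give gap edges that tend to finite limits [11,12]. The quarter-wave stack with impedance ratio $Z$ has the edge ratio $\pi/(2\arctan Z^{-1/2})-1$, which grows as $M^{1/4}$ at fixed densities (see Ref. [13] for laminates). Thin soft walls, as in the scalar model of Figotin and Kuchment [14], lead to the same power. We know of no earlier construction with faster growth for two solids of comparable density. Upper bounds for photonic crystals were developed in Ref. [15], and gaps created by low-energy modes of high-contrast tensors in bounded domains were studied in Ref. [16].

Here we determine the optimal order for both polarizations and attain it in infinite disordered structures. Section II states the results. Section III treats out-of-plane modes and complete gaps. Section IV constructs a linkage and a two-phase cell that imitates its joints, and Sec. V combines them to obtain the in-plane gap. Section VI deals with slabs.

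## II. Frequency gaps of 2D structures

A point pattern $X$ in the plane is a Delone pattern if its points are at least $d$ apart and every closed disk of radius $R$ contains one of them. A stationary stealthy pattern, whose structure factor vanishes near the origin, almost surely has holes bounded by a deterministic radius [17]. It is therefore a Delone pattern whenever it has a hard core. Otherwise one may pass to a maximal $d$-separated subset.

We consider media that are uniform along $z$, with propagation in the $xy$ plane. A medium is *admissible* if its Lamé coefficients and density are measurable and satisfy
$$1\le\mu\le M,\qquad 0\le\lambda\le\kappa\mu,\qquad D^{-1}\le\rho\le D .$$
Our structures use any two homogeneous solids in this class, a soft one with $\mu=1$ and a stiff one with $\mu=M$. The positive constants $c,C,M_0$ depend only on $\kappa,D,d,R$, and in Sec. VI on the slab thickness. They may change from line to line.

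The squared frequencies form the spectrum of the self-adjoint operator $H$ defined by the following forms on $H^1$:
$$\mathcal E(u)=\int 2\mu|e(u)|^2+\lambda|\nabla\cdot u|^2,\qquad \|u\|_\rho^2=\int\rho|u|^2 . \tag{1}$$
Here $e(u)$ is the symmetric gradient. In-plane and out-of-plane fields decouple, and for the latter $\mathcal E=\int\mu|\nabla u_z|^2$. We write $\mathcal E_B$ and $\|\cdot\|_B$ for the energy and the unweighted $L^2$ norm on a set $B$. A gap is an interval $0<\omega_-<\omega<\omega_+$ containing no spectrum, localized or extended.

**Theorem.** *Let $X$ be a Delone pattern and $M\ge M_0$.*

*(a) There is a two-phase decoration of $X$ with no in-plane spectrum in $C<\omega<cM^{1/2}$. Every in-plane gap of every admissible medium satisfies $\omega_+/\omega_-\le CM^{1/2}$.*

*(b) There is a two-phase decoration of $X$ with no spectrum of either polarization in $CM^{1/4}<\omega<cM^{1/2}$. Every out-of-plane gap of every admissible medium, and hence every complete gap, satisfies $\omega_+/\omega_-\le CM^{1/4}$.*

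*(c) A slab of the structure in (b), with fixed thickness and stress-free faces, has no spectrum in $CM^{1/4}<\omega<cM^{1/2}$.*

Both decorations start from a Delaunay triangulation of $X$. Its triangles have sides at least $d$ and circumradius at most $R$, so their shapes lie in a compact nondegenerate family. Korn's inequality,
$$\inf_{r\ \rm rigid}\|u-r\|_{H^1(B)}\le C\|e(u)\|_B ,$$
holds uniformly on such triangles and on prisms over them. Rigid motions are always infinitesimal.

In place of Bloch's theorem we use a form of the min–max principle.

**Lemma 1.** *The interval $(\omega_-,\omega_+)$ is a gap if and only if there is a subspace $\mathcal W\subset H^1$, closed in $L^2$, such that*
$$\mathcal E(w)\le\omega_-^2\|w\|_\rho^2\quad\text{for all }w\in\mathcal W, \tag{2}$$
$$\inf_{w\in\mathcal W}\|u-w\|_\rho^2\le\omega_+^{-2}\mathcal E(u)\quad\text{for all }u\in H^1. \tag{3}$$

*Proof.* Given a gap, take the spectral subspace below it. Conversely, let $u$ be in the domain of $H$ and write $u=w+v$ with $w\in\mathcal W$ and $v\perp\mathcal W$. By Eq. (3), $\mathcal E(v)\ge\omega_+^2\|v\|_\rho^2$. The cross terms cancel in
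$$\operatorname{Re}\langle(H-\omega^2)u,v-w\rangle_\rho\ge(\omega_+^2-\omega^2)\|v\|_\rho^2+(\omega^2-\omega_-^2)\|w\|_\rho^2 .$$
Since $\|v-w\|_\rho=\|u\|_\rho$, the norm of $(H-\omega^2)u$ is at least a fixed positive multiple of $\|u\|_\rho$. Thus $\omega^2$ is not in the spectrum. ∎

The upper bound in (a) follows at once. Let $\mathcal E_0$ be the energy of the homogeneous solid with $\mu=\rho=1$ and $\lambda=0$, so that $\mathcal E_0\le\mathcal E\le CM\mathcal E_0$. If Eqs. (2) and (3) hold for an admissible medium, the same $\mathcal W$ satisfies them for the homogeneous solid, with edges $C\omega_-$ and $cM^{-1/2}\omega_+$. A homogeneous solid has no gap, so $\omega_+/\omega_-\le CM^{1/2}$.

## III. Out-of-plane modes and complete gaps

Scalar waves obey a stronger bound because they can be cut along level sets. The slicing below is inspired by the improved Cheeger inequality of Kwok et al. [18].

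Consider an out-of-plane gap with $\omega_+/\omega_-\ge8$. Call a real nonzero $f\in H^1$ *slow* if $\mathcal E(f)\le\frac14\omega_+^2\|f\|_\rho^2$. Let $m$ be the infimum of the area of $\{f\ne0\}$ over slow functions. The Faber–Krahn inequality and a rescaled bump function give
$$0<m\le CM/\omega_+^2 . \tag{4}$$

Choose a slow $u$ with $\|u\|_\rho=1$ and $|\{u\neq0\}|\le2m$. Let $w$ be its spectral projection below the gap, so that $\|u-w\|_\rho\le\frac12$. Then $g=|w|$ satisfies $\mathcal E(g)\le\omega_-^2$ and $\|g\|_\rho\le1$, and its weighted norm on $\{u\ne0\}$ is at least $\frac12$.

Let $\tau\ge0$ be the smallest level with $|\{g>\tau\}|\le m/2$. The function $(g-\tau)_+$ cannot be slow, so its norm is at most $2\omega_-/\omega_+\le\frac14$. Since $g\le\tau+(g-\tau)_+$, we get $\tau\sqrt{2mD}\ge\frac14$. Chebyshev's inequality then gives $|\{g>\tau/2\}|\le Cm$.

Dividing $(\tau/2,\tau)$ into a bounded number of equal parts, we find one part $(t,t+3h)$ with
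$$|\{t<g<t+3h\}|\le m/2,\qquad h\ge cm^{-1/2}.$$
Put $f=[\min(g-t,\,t+3h-g)]_+$ and $B=\{t+h<g<t+2h\}$. At positive levels below $\tau$, the superlevel sets of $g$ have finite area greater than $m/2$. The isoperimetric inequality and the coarea formula therefore yield
$$h\sqrt{2\pi m}\le\int_B|\nabla g|\le|B|^{1/2}\omega_- .$$
Because $f\ge h$ on $B$, it follows that $\|f\|_\rho^2\ge ch^4m/\omega_-^2\ge c/(m\omega_-^2)$. Also $\mathcal E(f)\le\omega_-^2$, and $f$ occupies too small an area to be slow. Hence, by Eq. (4),
$$\omega_+^2\le Cm\,\omega_-^4\le CM\omega_-^4/\omega_+^2 .$$
This is the upper bound in (b).

We attain it with a disordered elastic version of the thin-wall geometry [14]. Let $\epsilon=M^{-1/2}$. For each Delaunay triangle $T$, obtain $T^-$ and $T^+$ by moving its sides inward and outward by $\epsilon$. The tiles $T^-$ are stiff and the rest of the plane is soft.

Divide the functions $[1-\operatorname{dist}(x,T)/\epsilon]_+$ by their sum. This gives a partition of unity $\zeta_T$ with $\zeta_T=1$ on $T^-$, support in $T^+$, and $|\nabla\zeta_T|\le C/\epsilon$. Let $\mathcal W$ consist of the fields $w=\sum_T\zeta_Tr_T$, where the $r_T$ are $z$-independent rigid motions, including translations along $z$, with $\sum_T\|r_T\|_T^2<\infty$. This sum is comparable to $\|w\|_\rho^2$, so $\mathcal W$ is closed. The strain of $w$ is confined to the soft layers, of area at most $C\epsilon$ per triangle. Thus
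$$\mathcal E(w)\le C\epsilon^{-1}\|w\|_\rho^2=CM^{1/2}\|w\|_\rho^2 . \tag{5}$$

For arbitrary $u\in H^1$, Korn's inequality on the stiff tile gives an $r_T$ such that $f=u-r_T$ satisfies $\|f\|_{T^-}^2\le CM^{-1}\mathcal E_{T^+}(u)$. A rigid motion on $T^+$ is controlled by its restriction to $T^-$, so Korn's inequality on $T^+$ gives $\|\nabla f\|_{T^+}^2\le C\mathcal E_{T^+}(u)$.

The homothety from $T^+$ onto $T^-$ moves points by at most $C\epsilon$. Integration along these displacements gives
$$\|f\|_{T^+}^2\le C\|f\|_{T^-}^2+C\epsilon^2\|\nabla f\|_{T^+}^2\le CM^{-1}\mathcal E_{T^+}(u).$$
The triangles $T^+$ have bounded overlap, and therefore
$$\Big\|u-\sum_T\zeta_Tr_T\Big\|_\rho^2=\Big\|\sum_T\zeta_T(u-r_T)\Big\|_\rho^2\le CM^{-1}\mathcal E(u). \tag{6}$$
Equations (5) and (6) and Lemma 1 complete the proof of (b).

## IV. Linkages and shear cells

For in-plane waves we can lower the bottom of the gap to order one while keeping the top at order $M^{1/2}$. The thin walls are replaced by wide regions that are soft for exactly one deformation. We first need a linkage in which no face has more than one internal degree of freedom.

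A *flex* of a plane graph assigns displacements $v(p)$ to its vertices so that, on every edge,
$$\varepsilon_{pq}(v):=(v(p)-v(q))\cdot(p-q)=0 . \tag{7}$$
Rigid motions count as flexes. An $n$-gon with no collinear consecutive sides has exactly $n$ independent flexes, since a dependence among its edge equations would balance two nonparallel forces at a vertex.

**Lemma 2.** *A simple polygon with no three vertices collinear has an edge-to-edge subdivision into triangles and strictly convex quadrilaterals, without new boundary vertices, such that every flex of the boundary extends uniquely to a flex of the subdivision.*

*Proof.* We use induction on the number $n$ of vertices $p_i$, the case $n=3$ being trivial. For $n\ge4$, label the vertices so that $p_1p_k$ is an interior diagonal, with $3\le k\le n-1$.

Let $\ell_i$ be an affine function that vanishes on the side $p_ip_{i+1}$ and increases inward. Define vectors $s_i$ by
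$$\nabla\ell_{i-1}\cdot s_i=\nabla\ell_i\cdot s_i=1 .$$
Rescaling $\ell_n$ and $\ell_1$ moves $s_1$ through an open set and leaves $s_k$ fixed. With $J$ the rotation by $90^\circ$, we may therefore assume
$$J(s_k-s_1)\cdot(p_k-p_1)\ne0 . \tag{8}$$
For small $h>0$ put $q_i=p_i+hs_i$, and add the edges $p_iq_i$, $q_iq_{i+1}$ and $q_1q_k$. The polygon is now a ring of $n$ trapezoids around two polygons, each with fewer than $n$ vertices and no three of them collinear.

A flex that vanishes at all $p_i$ has $v(q_i)=c_iJs_i$. The edge $q_iq_{i+1}$ is parallel to $J\nabla\ell_i$, so it forces $c_i=c_{i+1}$. By Eq. (8), the edge $q_1q_k$ forces this common value to vanish. Restriction of flexes to the boundary is thus injective.

Injectivity and the geometric properties above survive small displacements of the $q_i$. Let $g$ be a small nonzero affine function vanishing on $q_1q_k$. For $k<i\le n$, slide $q_i$ along the line $p_iq_i$ to the point where $\ell_i=h+g$. Define a function $\Psi$ equal to $0$ outside the polygon, $\ell_i$ on the $i$th ring quadrilateral, $h$ on $q_1\ldots q_k$, and $h+g$ on the other inner polygon. These values agree on every edge, so $\Psi$ is continuous.

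We now apply Maxwell's construction [19]. The jump of $\nabla\Psi$ from right to left across a directed edge $pq$ is $\sigma_{pq}J(q-p)$, with $\sigma_{pq}=\sigma_{qp}$. The jumps around a vertex sum to zero, so $\sum_q\sigma_{pq}(q-p)=0$. Hence $\sum_{pq}\sigma_{pq}\varepsilon_{pq}(v)=0$ for every $v$. This relation is nontrivial because $g\ne0$.

The $3n+1$ edge equations in $4n$ unknowns therefore have at least $n$ independent solutions, and the injective restriction map is bijective. The induction hypothesis, applied to the two inner polygons, finishes the proof. ∎

We now build a mesh on $X$. Put $\beta=d/(8R)\le\frac14$. For each side of each Delaunay triangle, mark the point a fraction $\beta$ of the way from its midpoint to the opposite vertex. Join this point to the two ends of the side. Then erase the Delaunay edges.

Each Delaunay edge becomes a diagonal of an *edge quadrilateral*. This is strictly convex, because its two marked vertices lie on opposite sides of the edge and within $d/4$ of the midpoint. What remains of each triangle is a star-shaped hexagon with no three vertices collinear.

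All these hexagons are affine images of one reference hexagon. We subdivide that one by Lemma 2 and copy the result. Equation (7) is unchanged under $p\mapsto Ap$, $v\mapsto A^{-T}v$, so every copy has the unique extension property. The faces of the resulting mesh lie in a compact nondegenerate family of triangles and strictly convex quadrilaterals.

Arbitrary displacements of $X$ extend to exactly one flex of this mesh. Indeed, each marked point is determined by its two nonparallel edges to $X$, and Lemma 2 determines the rest. For any vertex field $v$, let $\bar v$ be the flex that agrees with $v$ on $X$. Within each Delaunay triangle, $v-\bar v$ is then determined linearly by the numbers $\varepsilon_{pq}(v)$, with a uniform bound. Thus
$$\sum_p|v(p)-\bar v(p)|^2\le C\sum_{pq}|\varepsilon_{pq}(v)|^2 . \tag{9}$$

Next we need a composite that acts as a hinged quadrilateral and has no other low-frequency motion. Laminates with a single soft strain, and their combination with solid blocks, come from the static theory of extremal materials [20,21]. We require a quantitative estimate for a whole cell, including its boundary.

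Take $S=[-3,3]^2$ and the four inner points $\pm(1,2)$ and $\pm(2,-1)$. Each side of $S$ spans a triangle with the nearest inner point. We call these four triangles *bars* and make them stiff. The rest of $S$ consists of five *pieces*: the central square spanned by the inner points, and four corner triangles such as $(3,3),(1,2),(2,-1)$.

Let $\phi$ be the continuous odd field, affine on every bar and piece, that equals $(6-y,x)$ on the top bar and $(y,6-x)$ on the right bar. It is rigid on each bar and equals $(y,x)$ on $\partial S$. On the central square,
$$\nabla\phi=\frac15\begin{pmatrix}2&9\\9&-2\end{pmatrix}.$$

Each piece has two unit *fiber directions* $t_1,t_2$ with $t_j\cdot e(\phi)t_j=0$. In a corner triangle they are those of the two sides shared with bars. In the central square they have slopes $(9\pm\sqrt{85})/2$, so they are parallel to none of its sides or diagonals. Let $n_j$ be a unit normal to $t_j$. The symmetric tensors with zero extension along both directions are the multiples of the symmetrized product $n_1\odot n_2$. In particular, $e(\phi)=\alpha\,n_1\odot n_2$ for a constant $\alpha$ on each piece.

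A point $x$ of a piece is made stiff if, for at least one $j$, the fractional part of $n_j\cdot x/\eta_j$ is less than $\theta$, where
$$\eta_1=M^{-1},\qquad \eta_2=M^{-3/2}.$$
All other points are soft. We take $\theta=\frac12$ for now. The estimates are uniform for $\frac12\le\theta\le\theta_1$, for any fixed $\theta_1<1$.

**Lemma 3.** *There is a field $\phi_M\in H^1(S)$, equal to $\phi$ on the bars, with $|\phi_M-\phi|\le C/M$ and $\mathcal E_S(\phi_M)\le C$. For every $u\in H^1(S)$ there are a rigid motion $r$ and a scalar $b$ such that*
$$\|u-r-b\phi_M\|_S^2+\|u-r-b\phi_M\|_{\partial S}^2\le CM^{-1}\mathcal E_S(u). \tag{10}$$

*Proof.* Let $f$ be smooth and 1-periodic, with $f'=-1$ on $[0,\theta_1]$. Write $f_j,f_j',f_j''$ for its value and derivatives at $n_j\cdot x/\eta_j$. In each piece set
$$\psi=\alpha\,[\eta_1f_1\,n_2+\eta_2(1+f_1')f_2\,n_1].$$
Differentiation gives
$$e(\phi+\psi)=\alpha(1+f_1')(1+f_2')\,n_1\odot n_2+\alpha M^{-1/2}f_1''f_2\,n_1\odot n_1 .$$
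The first term vanishes on the stiff strips, so the energy is bounded. Define $\phi_M$ by cutting $\psi$ off linearly within distance $1/M$ of the boundary of the piece. Since $|\psi|\le C/M$, the strain stays bounded in this layer. Its area is at most $C/M$, so its energy is also bounded.

To prove Eq. (10), put $\delta^2=\mathcal E_S(u)/M$. We write $\approx$ for agreement within $C\delta$ in $L^2$ on a stated segment or polygon.

*Transport along fibers.* Fix a piece and a fiber direction $t$, with normal $n$ and period $\eta$. Let $\gamma_0(\xi)$ and $\gamma_1(\xi)$ be segments in the closed piece, both parametrized by $\xi=n\cdot x$ in a fixed interval $I$. We claim that
$$\int_I|\Delta|^2d\xi\le C\delta^2,\qquad \Delta(\xi)=t\cdot[u(\gamma_1(\xi))-u(\gamma_0(\xi))]. \tag{11}$$
The piece is convex, and $\Delta(\xi)$ is the integral of $t\cdot e(u)t$ along the joining fiber. By the Cauchy–Schwarz inequality, the bound holds on the part of $I$ that corresponds to stiff strips.

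Subtracting a rigid motion from $u$ does not change $\Delta$. Korn's inequality, extension to the plane and the trace theorem thus give an extension of $\Delta$ with $\|\Delta\|_{H^{1/2}(\mathbb R)}^2\le CM\delta^2$. By Plancherel's theorem,
$$\|\Delta(\cdot\pm\eta/2)-\Delta\|^2_{\mathbb R}\le C\eta M\delta^2\le C\delta^2 .$$
For large $M$ we have $|I|\ge\eta$, and one of these two shifts takes each remaining point of $I$ into a stiff strip within $I$. This proves Eq. (11).

The estimate is uniform over the segments $(1-s)\gamma_0+s\gamma_1$, $0\le s\le1$. Integrating over $s$ therefore also controls $t\cdot u$ on the area between $\gamma_0$ and $\gamma_1$.

*From the bars inward.* By Korn's inequality, $u\approx r_B$ on each bar $B$ and on its boundary, for some rigid motion $r_B$. In a corner triangle, each fiber family runs from one bar to the whole adjacent side of the central square. Equation (11) for the two families shows that $u$ is approximately affine on that side.

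*The central square.* Fix one of its fiber directions $t$. Its vertices have distinct transverse coordinates $\xi_1<\xi_2<\xi_3<\xi_4$, and its sides project onto
$$[\xi_1,\xi_2],\quad[\xi_1,\xi_3],\quad[\xi_2,\xi_4],\quad[\xi_3,\xi_4].$$
On each side, $t\cdot u$ is approximately an affine function of $\xi$. Consecutive intervals in this list overlap in positive length, so by Eq. (11) the coefficients of the four functions agree within $C\delta$. Thus $t\cdot u$ is approximately a single affine function of $\xi$ on the square and on its boundary.

Using both directions, we get $u\approx v$ there, where $v$ is affine and has zero extension along $t_1$ and $t_2$. Hence $v=r+b\phi$ on the central square. We extend $v$ to $S$ by this formula.

*Back to the bars.* The fiber components of $v$ are constant along fibers, so Eq. (11) also holds for $u-v$. It gives $u\approx v$ in each corner triangle. It also gives $t\cdot(r_B-v)\approx0$ on each inner side of each bar, where $t$ is the fiber direction transverse to that side.

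On a bar, $r_B-v$ is rigid. One inner side controls its rotation and its translation along $t$. The other side supplies a second, nonparallel direction. For the top bar the two directions are $(1,4)$ and $(-1,2)$, and the other bars follow by rotation. Hence $r_B\approx v$, and $u\approx v$ on all of $S$ and on $\partial S$.

Finally, by Korn's inequality on $S$, the field $u$, and hence $v$, is within $CM^{1/2}\delta$ of a rigid motion. Since $\phi$ is not rigid, $|b|\le CM^{1/2}\delta$. Replacing $\phi$ by $\phi_M$ therefore changes $v$ by at most $C\delta$. ∎

## V. In-plane modes

We fill every triangle of the mesh with the stiff solid, and every quadrilateral with a projective image of the cell $S$. Any strictly convex quadrilateral is the image of $S$ under a map $\Phi=L/\ell$, with $L$ and $\ell$ affine and $\ell>0$ on $S$. By compactness, these maps can be chosen with uniform bounds on their derivatives, their inverses and $\ell^{\pm1}$.

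Lemma 3 transfers through the classical projective invariance of infinitesimal rigidity [22]. For a field $u$ on the quadrilateral, define $\hat u=\ell^2(\nabla\Phi)^T\,u\circ\Phi$ on $S$. Then
$$e(\hat u)=\ell^2(\nabla\Phi)^T\,[e(u)\circ\Phi]\,\nabla\Phi , \tag{12}$$
because $\partial_j(\ell^2\partial_i\Phi)=\partial_j\ell\,\partial_iL-\partial_i\ell\,\partial_jL$ is antisymmetric in $i,j$. Rigid motions therefore correspond to rigid motions, and norms and energies change by bounded factors. Only the geometry is mapped, and the two solids remain isotropic.

Each face $F$ now has a space $\mathcal W_F$. On a triangle it consists of the rigid motions. On a quadrilateral it is the image of the four-dimensional space of fields $r+b\phi_M$. Its members are rigid on each side and are determined by their boundary values. By counting dimensions, their vertex values range over all flexes of $\partial F$. Since $\phi_M\to\phi$ uniformly, for $M\ge M_0$ and $w\in\mathcal W_F$ we have
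$$c\sum_{p\in F}|w(p)|^2\le\|w\|_F^2\le C\sum_{p\in F}|w(p)|^2,\qquad \mathcal E_F(w)\le C\|w\|_F^2 , \tag{13}$$
where the sums run over the vertices of $F$.

Every square-summable flex of the mesh thus defines a field, face by face. The traces on a common edge agree, both being the linear interpolation of the end values, so the field lies in $H^1$. Let $\mathcal W$ be the space of these fields. By Eq. (13) it is closed and satisfies Eq. (2) with $\omega_-=C$.

Now take any $u\in H^1$. Lemma 3 on the quadrilaterals and Korn's inequality on the triangles give $w_F\in\mathcal W_F$ with
$$\|u-w_F\|_F^2+\|u-w_F\|_{\partial F}^2\le C\delta_F^2,\qquad \delta_F^2=\mathcal E_F(u)/M . \tag{14}$$
If $F$ and $F'$ share an edge, then $w_F$ and $w_{F'}$ are affine on it and close to the same trace of $u$. Their end values differ by at most $C(\delta_F+\delta_{F'})$.

At each vertex $p$, choose one incident face $F$ and set $v(p)=w_F(p)$. The number of faces around a vertex is bounded, so
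$$\sum_F\sum_{p\in F}|v(p)-w_F(p)|^2\le CM^{-1}\mathcal E(u). \tag{15}$$
Each $w_F$ is a flex of $\partial F$, and hence $\sum_{pq}|\varepsilon_{pq}(v)|^2\le CM^{-1}\mathcal E(u)$. By Eq. (9), the estimate (15) remains true with $v$ replaced by the flex $\bar v$, which is square-summable. For the field $w\in\mathcal W$ defined by $\bar v$, Eqs. (13) and (14) give
$$\|u-w\|_\rho^2\le CM^{-1}\mathcal E(u).$$
This is Eq. (3) with $\omega_+=cM^{1/2}$, and Lemma 1 completes the proof of (a).

All the estimates are local, so they also apply to Bloch fields of a periodically repeated supercell containing $N$ points of $X$. There $\dim\mathcal W=2N$, and the gap lies exactly between bands $2N$ and $2N+1$.

The composite itself can be made hyperuniform by equalizing local filling fractions, an idea of Kim and Torquato [23]. Let $X$ be a stationary random pattern with fixed $d$ and $R$. Make the finite choices in the construction (Delaunay ties and vertex labels) independently and uniformly at random. The structure is then stationary, and it is statistically isotropic if $X$ is.

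Use affine copies of a single decorated hexagon, so that all hexagons have the same soft fraction $f_{\rm h}$. At $\theta=\frac12$ the soft fraction of every edge quadrilateral exceeds a fixed $f_0>0$. At $\theta=\theta_1$, with $\theta_1$ close enough to 1, it is below $f_0$. By continuity we can choose $\theta$ in each edge quadrilateral to give exactly $f_0$.

Put $\bar f=(1-3\beta)f_{\rm h}+3\beta f_0$. Average the indicator of the soft phase first over hexagons and edge quadrilaterals, and then over Delaunay triangles. The result is the constant $\bar f$. The indicator minus $\bar f$ is therefore a sum of bounded mean-zero functions, each supported in one Delaunay triangle or one edge quadrilateral.

Solving a Neumann problem on each of these sets, and extending the gradient by zero, expresses this sum as the divergence of a stationary field with finite second moment. Let $\nu$ be the total spectral measure of that field, and $J_1$ the Bessel function. The variance of the soft area in a disk of radius $\Lambda$ is at most
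$$4\pi^2\Lambda^2\int J_1(\Lambda|k|)^2\,d\nu(k)=o(\Lambda^2)$$
by dominated convergence. The two-phase medium is thus hyperuniform.

## VI. Finite thickness structures

Consider the tiled structure of Sec. III in a slab $0<z<h$ with stress-free faces. The polarizations are now coupled. The spectrum is defined by Eq. (1) on all three-component $H^1$ fields in the slab.

Replace $T$ and $T^\pm$ by the prisms of height $h$ over them, keep the same functions $\zeta_T(x,y)$, and let $r_T$ range over all six rigid motions. The fields $\sum_T\zeta_Tr_T$ are again strained only in soft layers of volume at most $C\epsilon$ per prism, so Eq. (5) holds.

The derivation of Eq. (6) used only Korn's inequality and a homothety in the $xy$ plane, and both apply to the prisms. Lemma 1 therefore proves (c). The gap is absolute: it excludes flexural, extensional and shear modes alike, including localized ones.

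## VII. Conclusions

We have determined how the widest 2D phononic gap grows with stiffness contrast. The edge ratio is of order $M^{1/2}$ for in-plane waves, and of order $M^{1/4}$ for out-of-plane waves and complete gaps. In both cases the gap-to-midgap ratio tends to its limit of 200%. At high contrast the in-plane polarization admits by far the larger edge ratio, reversing the order found for cylinders in Ref. [6].

The comparison in Ref. [6] between one disordered supercell and one crystal is thereby extended to infinite patterns and all competing media. At large contrast, disorder costs at most a constant factor in the edge ratio. The proofs use only the hard core and the bounded holes of the pattern, in line with the numerical evidence on short-range order in photonics [24].

The results concern large $M$. We have not evaluated the constants, and we claim no numerical improvement for lead in epoxy, where $M\approx5$. The in-plane design contains strips as narrow as $M^{-3/2}$ times the point spacing, and has not been optimized for fabrication. We leave open whether slabs or bulk composites structured in all three directions can have an absolute gap with edge ratio of order $M^{1/2}$.
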